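\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\newcommand{\M}{\mathbf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zk}{\mathcal{Z}_k}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Weyl law for the volume spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gromov's Weyl law for the volume spectrum of a compact
Riemannian manifold. It covers $1$-cycles in $3$-manifolds, the case settled by
Guth and Liokumovich, and works unchanged in every dimension and codimension.
A Euclidean sweepout is carried to the manifold by a sum of push-forwards, and the
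excess mass is then erased in disjoint balls, one scale at a time.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian $n$-manifold with smooth, possibly empty,
boundary, and let $1\le k\le n-1$. The relative $k$-cycles in $M$ with $\Z_2$
coefficients form a space $\Zk(M,\partial M)$, which carries the flat topology and the
mass functional $\M$. Almgren's work \cite{Al} provides a class
$\lambda\in H^{n-k}(\Zk(M,\partial M);\Z_2)$ that detects families sweeping out $M$.
A family $F:X\to\Zk(M,\partial M)$ with $F^*\lambda^p\ne0$ is called a $p$-sweepout,
and the volume spectrum of $M$ is the sequence of widths
$$\omega_p^k(M)=\inf\Big\{\sup_{x\in X}\M(F(x)) : F\text{ is a $p$-sweepout}\Big\}.$$
Our conventions, recalled in Section \ref{sec:background}, are those of \cite{LMN}.

Gromov \cite{Gr} conjectured that these numbers obey a Weyl law, as the eigenvalues of
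the Laplacian do. The purpose of this paper is to give a simple proof of that law.

\begin{theorem}\label{weyl}
There is a constant $a(n,k)>0$ such that for every $M$ as above
$$\lim_{p\to\infty}\frac{\omega_p^k(M)}{p^{\frac{n-k}{n}}}=a(n,k)\Vol(M)^{\frac kn}.$$
In particular, $\omega_p^1(M)\,p^{-2/3}\to a(3,1)\Vol(M)^{1/3}$ when $n=3$.
\end{theorem}

\subsection{Earlier proofs and applications}
Liokumovich, Marques and Neves \cite{LMN} proved the law for $k=n-1$. For every $k$ they
also proved it for Euclidean domains with suitable homology, which defines $a(n,k)$, and
obtained the sharp lower bound on manifolds. What remained was the upper bound in higher
codimension. Guth and Liokumovich \cite{GL} reduced it to parametric coarea and
isoperimetric inequalities, and proved enough of these to settle the case $n=3$, $k=1$.
Staffa \cite{StC,StW} completed their program for $k=1$ and all $n$. Very recently
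Wu \cite{Wu} proved Theorem \ref{weyl} for all $n$ and $k$. So the statement is known,
and it is the proof that is new here.

The Weyl law is the main tool behind the generic density \cite{IMN} and equidistribution
\cite{MNS} of minimal hypersurfaces. For $k=1$ it gives generic equidistribution of
stationary geodesic nets \cite{LiSt}.

\subsection{Gluing by push-forwards}
As in \cite{LMN}, we cut $M$ into almost Euclidean simplices and place copies of them in
one domain $\Om\subset\R^n$. A cycle in $\Om$ gives a chain in each simplex of $M$, but
the boundaries of these chains do not match. Our first observation is that an explicit
linear formula repairs this. Everything it adds lies on the faces of the simplices,
and the mass grows by at most a fixed factor.

\begin{theorem}\label{gluing}
Let $M$ be closed and $\eps>0$. There are a smooth triangulation of $M$ with
$(n-1)$-skeleton $S$, a smooth domain $\Om\subset\R^n$ diffeomorphic to a closed ball
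with $\Vol(\Om)\le(1+\eps)^{n+1}\Vol(M)$, a constant $K$, and a continuous homomorphism
$G:\Zk(\Om,\partial\Om)\to\Zk(M)$, such that $G^*\lambda=\lambda$ and for all $z$
$$\M(Gz)\le K\,\M(z),\qquad \M\big(Gz\llcorner(M\setminus S)\big)\le(1+\eps)^k\,\M(z).$$
\end{theorem}

\subsection{Erasing mass on a hypersurface}
For $k=n-1$ the mass on $S$ is bounded by the area of $S$. In higher codimension it has no
such bound, but it can be removed by a homotopy. Throughout the paper we set
$$\alpha=\frac1{4n^2},\qquad s=k-2n\alpha=k-\frac1{2n}.$$
A family is \emph{mass-continuous} if it is continuous for the metric $\M(z-z')$.

\begin{theorem}\label{erasing}
Let $M$ be closed and let $S$ be the $(n-1)$-skeleton of a smooth triangulation. There are
$C>0$ and $r_0\in(0,1)$, depending only on $M$ and $S$, with the following property. Let
$X$ be a cubical complex of dimension at most $d$, let $F:X\to\Zk(M)$ be
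mass-continuous, and put
$$m=\max_x\M(F(x)),\qquad \mu=\max_x\M\big(F(x)\llcorner(M\setminus S)\big).$$
For every $\ell\in(0,r_0]$ there is a mass-continuous family $F'$ homotopic to $F$ with
$$\max_x\M(F'(x))\le\mu+C\big(\ell^\alpha m+d\,\ell^s+\ell^{s+1-n}\big).$$
\end{theorem}

\subsection{Weyl law}
For a $p$-sweepout we may take $d=(n-k)p$, and Theorem \ref{gluing} gives
$m=O(p^{\frac{n-k}n})$. With $\ell=p^{-\frac1{n-1}}$ all three error terms are
$o(p^{\frac{n-k}n})$, and the upper bound follows.

The closest earlier argument is Wu's. The plan of gluing first and deforming afterwards,
the device of allowing at most $d$ exceptional balls, and the reduction to closed manifolds
all appear in \cite{Wu}. There the gluing is done by defining boundary traces in completed
cycle spaces and filling them with the help of Almgren's isomorphism. The deformation must
then give a bound independent of the mass of the filling. It cuts cycles in overlapping
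balls, composes radial contractions, and adds a correction for each intersection of balls.
Here Theorem \ref{gluing} replaces traces and fillings by a formula. Since the formula
controls the total mass, we can afford the term $\ell^\alpha m$, and our deformation only
ever adds small cycles associated with \emph{disjoint} balls. We use neither parametric
inequality of \cite{GL}, nor its theory of localized families.

Some smaller ingredients are also borrowed. Lemma \ref{one ball} is a local form of the
sublinear isoperimetric inequality explained in the introduction of \cite{GL}, and uses the
mod $2$ cancellation behind Guth's bend-and-cancel construction \cite{Gu}. Lemma
\ref{cutoffs} is the shifted grid construction of Kolmogorov and Ostrand \cite{Os}. Adding
a fixed local modification to all nearby members of a family goes back to Almgren and Pitts
\cite{Pi}. The labelled triangulation in Section \ref{sec:gluing} is the one used for
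Alexander's branched coverings \cite{Ale}.

\subsection{Organization}
Section \ref{sec:background} fixes conventions and states every result that we quote.
Theorem \ref{gluing} is proved in Section \ref{sec:gluing}, Theorem \ref{erasing} in
Section \ref{sec:erasing}, and Theorem \ref{weyl} in Section \ref{sec:weyl}.

\section{Background on families of cycles}\label{sec:background}

\subsection{Chains}
All chains are rectifiable and have $\Z_2$ coefficients \cite{Fl}, \cite[4.2.26]{Fe}.
Let $I_j(M)$ be the group of $j$-chains whose boundary is also rectifiable. Relative chains
are elements of $I_j(M)/I_j(\partial M)$. The mass of a relative chain is the infimum of the
masses of its representatives, and equals the mass of its part off $\partial M$.

Write $|A|$ for the $k$-dimensional Hausdorff measure of $A$. A rectifiable mod $2$
$k$-chain is the same thing as a rectifiable set of finite measure, up to null sets, and we
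use set notation for it. Thus $\M(z)=|z|$, the restriction $z\llcorner U$ is $z\cap U$,
and addition is symmetric difference.

We use the Federer--Fleming deformation theorem in the following form
\cite[4.2.9, 4.2.26]{Fe}.

\begin{theorem}\label{FF}
Let $T\in I_k(\R^n)$ and $h>0$. Then $T=P+Q+\partial R$, where $P$ is a sum of $k$-faces
of a cubical grid of side $h$, $\M(Q)\le C(n)h\,\M(\partial T)$, and $P$, $Q$, $R$ lie
within distance $C(n)h$ of the support of $T$.
\end{theorem}

\subsection{Sweepouts}
We recall the definition of $\lambda$ from \cite[Section 1]{Gu} and
\cite[Section 2.5]{LMN}. Consider a continuous map from a cubical mod $2$ cycle $Y$ of
dimension $n-k$ to $\Zk(M,\partial M)$. After $Y$ is finely subdivided, the values at the
vertices extend to a chain map that sends each $j$-cell, $j\ge1$, to a relative
$(k+j)$-chain of small mass. The image of $[Y]$ is a relative $n$-cycle, so it is $0$ or
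$[M]$. The class $\lambda$ takes the value $0$ or $1$ on the family accordingly.

Families are flat-continuous maps defined on a \emph{cubical complex} $X$, that is, a finite
subcomplex of a cubical grid in some Euclidean space. As in \cite{LMN}, \cite{StW},
\cite{Wu} and the proofs in \cite{GL}, the sweepouts in the definition of $\omega_p^k$ have
no concentration of mass: $|F(x)\cap B|\to0$ as the radius of the ball $B$ tends to $0$,
uniformly in $x$ and $B$. Mass-continuous families have this property
\cite[Lemma 2.7]{LMN}.

\begin{lemma}\label{natural}
Let $G$ be a homomorphism from the relative chains of $M$ to those of another compact
connected $n$-manifold $M'$. Suppose that $G$ preserves dimension, commutes with
$\partial$, multiplies mass by at most a constant, and sends $[M]$ to $[M']$. Then $G$ is
continuous in the flat topology and $G^*\lambda=\lambda$.
\end{lemma}

\begin{proof}
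Applying $G$ to a flat decomposition proves continuity. Composing the chain map associated
with a family $F$ with $G$ gives a chain map associated with $G\circ F$.
\end{proof}

\begin{corollary}\label{monotone}
If $U$ is a compact connected smooth domain in the interior of $M$, then
$\omega_p^k(U)\le\omega_p^k(M)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{natural} to the restriction $T\mapsto T\llcorner U$ modulo $\partial U$,
which does not increase the mass in any set. To represent the restriction by an element of
$I_j(U)$, restrict $T$ to the union of $U$ and an outer collar, chosen so that the slice
has finite mass, and retract the collar onto $\partial U$.
\end{proof}

\subsection{Euclidean domains and interpolation}
We quote four facts from \cite{LMN}. They are the Weyl law for Euclidean domains (1.3),
Theorem 4.1, Corollary 2.13, and the case of a single edge in Theorem 2.11 of that paper.
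We need them only for balls and spheres, which satisfy the homological assumption made there.

\begin{theorem}\label{LMN}
There is a constant $a(n,k)>0$ such that the following hold.
\begin{enumerate}
\item If $\Om\subset\R^n$ is a smooth domain diffeomorphic to a closed ball, then
$\omega_p^k(\Om)\,p^{-\frac{n-k}n}\to a(n,k)\Vol(\Om)^{\frac kn}$.
\item If $U$ is a Riemannian manifold diffeomorphic to a closed $n$-ball, then
$\liminf_p\omega_p^k(U)\,p^{-\frac{n-k}n}\ge a(n,k)\Vol(U)^{\frac kn}$.
\item For $\Om$ as in \textup{(1)}, the infimum defining $\omega_p^k(\Om)$ may be taken
over mass-continuous $p$-sweepouts.
\item There are $\delta_0,C_0>0$ such that every $D\in\Zk(S^n)$ with $\M(D)<\delta_0$ is
joined to $0$ by a mass-continuous path of cycles of mass at most $C_0\M(D)$.
\end{enumerate}
\end{theorem}

\section{Gluing by push-forwards}\label{sec:gluing}

\begin{proof}[Proof of Theorem \ref{gluing}]
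Take a smooth triangulation of $M$ and subdivide it barycentrically, at least once, until on
each $n$-simplex lengths of tangent vectors agree within a factor $1+\eps$ with those of a
metric that is constant in affine coordinates. This is possible because the metric is
uniformly continuous on each original simplex.

Each vertex is the barycenter of a face of the previous triangulation. Label it by the
dimension of that face. Every $n$-simplex $\sigma$ then has one vertex with each label
$0,\dots,n$, so it has a label-preserving parametrization $\iota_\sigma:\Delta\to\sigma$
by a standard simplex $\Delta\subset\R^n$. Fix a facet of $\Delta$. Every $(n-1)$-simplex
of $M$ lies in exactly two $n$-simplices, so the maps $\iota_\sigma$ split into pairs that
agree on this facet. A chain in $\partial\Delta$ is a sum of chains in facets, and therefore
\begin{equation}\label{cancel}
\sum_\sigma(\iota_\sigma)_\#T=0\qquad\text{for every chain $T$ in $\partial\Delta$.}
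\end{equation}

For each $\sigma$ choose a simplex $\Delta_\sigma\subset\R^n$ and an affine map
$L_\sigma$ of $\R^n$ with $L_\sigma(\Delta_\sigma)=\Delta$, such that
$\iota_\sigma\circ L_\sigma$ distorts lengths by a factor at most $1+\eps$. Reflecting
$\Delta_\sigma$ if necessary, we may assume that $L_\sigma$ preserves orientation. The
total volume of the $\Delta_\sigma$ is at most $(1+\eps)^n\Vol(M)$. Translate them far
apart along a line, enlarge each slightly to a smooth convex body, and join consecutive
bodies by thin tubes. This gives a smooth closed ball $\Om$ that contains the
$\Delta_\sigma$ in its interior and has the required volume.

Let $\pi:\R^n\to\Delta$ be the radial retraction, centered at the barycenter. The map
$\pi\circ L_\sigma$ sends $\Om\setminus\Delta_\sigma$ to $\partial\Delta$, and its
restriction $\partial\Om\to\partial\Delta$ has degree one. These restrictions are
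therefore homotopic to one another, and we may take the homotopies to be Lipschitz.
Inserting them in a thin collar of $\partial\Om$, we obtain Lipschitz maps
$h_\sigma:\Om\to\Delta$ such that
\begin{itemize}
\item $h_\sigma=L_\sigma$ on $\Delta_\sigma$, and
$h_\sigma(\Om\setminus\Delta_\sigma)\subset\partial\Delta$;
\item all the $h_\sigma$ coincide on $\partial\Om$.
\end{itemize}
For a chain $T$ in $\Om$ define
$$GT=\sum_\sigma(\iota_\sigma\circ h_\sigma)_\#T.$$
If $T$ lies in $\partial\Om$, then $(h_\sigma)_\#T$ is a chain in $\partial\Delta$ that
does not depend on $\sigma$, so $GT=0$ by \eqref{cancel}. Hence $G$ is defined on relative
chains. It commutes with $\partial$ and multiplies mass by at most a constant $K$. Moreover,
$$GT\llcorner(M\setminus S)=
\sum_\sigma(\iota_\sigma\circ L_\sigma)_\#(T\llcorner\operatorname{int}\Delta_\sigma).$$
Since the $\Delta_\sigma$ are disjoint, this gives the second mass bound. It also shows that
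$G[\Om]=[M]$, so Lemma \ref{natural} applies.
\end{proof}

\section{Erasing mass on a hypersurface}\label{sec:erasing}

\subsection{Proof strategy}
If a cycle has much more than $r^k$ mass in a ball of radius $r$, and not too much in the
doubled ball, we can erase that mass and close up the cycle with a much smaller chain. In a
$d$-parameter family this can be done in any number of disjoint balls at once, provided that
for each parameter we give up on $d$ of them. The danger is that these few balls contain all
the mass. We avoid it by working from small radii to large ones, so that the mass at stake in
each ball has already been bounded at the previous scale. The errors form a geometric series.

\subsection{Notation}
In this section $M$ is closed. Balls are open, and $2B$ is the ball concentric with $B$ of
twice the radius. The constant $C$ depends only on $M$ and $S$ and may change from line to
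line. The radius $r_0$ is small in terms of $M$, and satisfies $r_0^\alpha\le\frac12$.

\subsection{One ball}

\begin{lemma}\label{one ball}
Let $B$ be a ball of radius $r\le r_0$, and let $z\in\Zk(M)$ satisfy $|z\cap2B|\le r^s$.
There is a mass-continuous path $\gamma:[0,1]\to\Zk(M)$ such that $\gamma(0)=0$,
$|\gamma(t)|\le Cr^s$ for all $t$, and
$$\gamma(1)=(z\cap B')+H,\qquad\text{where } B\subset B'\subset2B
\text{ and } |H|\le Cr^{s+2\alpha}.$$
\end{lemma}

\begin{proof}
By the coarea inequality there is a ball $B'$ between $B$ and $2B$ such that $T=z\cap B'$
has $\M(\partial T)\le r^{s-1}$. Apply Theorem \ref{FF} to $T$ in normal coordinates, with
$h=r^{1+2\alpha}$. Then $|Q|\le Cr^{s+2\alpha}$. Each face of the grid occurs in $P$ at most
once, so
$$|P|\le C(r/h)^nh^k=Cr^{k-2(n-k)\alpha}=Cr^{s+2k\alpha}\le Cr^{s+2\alpha}.$$
Put $H=P+Q$. Then $T+H=\partial R$ is a cycle of mass at most $Cr^s$, and it lies in a normal
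coordinate ball of fixed radius. Identify that ball with a hemisphere of $S^n$, and extend the
identification by reflection to a $C$-Lipschitz map $S^n\to M$. Since $r_0$ is small, Theorem
\ref{LMN}(4) joins $0$ to $T+H$ in $S^n$. Let $\gamma$ be the image of that path in $M$.
\end{proof}

\subsection{Disjoint balls}
From now on $X$ is a cubical complex of dimension at most $d$, and $F:X\to\Zk(M)$ is
mass-continuous.

\begin{lemma}\label{cutoffs}
For all $N$ and $\delta>0$ there are continuous functions $t_1,\dots,t_N:X\to[0,1]$ and
maps $v_1,\dots,v_N:X\to X$ such that
\begin{enumerate}
\item $v_i$ takes finitely many values and is locally constant on $\{t_i>0\}$;
\item $\M\big(F(x)-F(v_i(x))\big)\le\delta$ for all $x$ and $i$;
\item for each $x$, we have $t_i(x)=1$ for all but at most $d$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
After subdividing and rescaling, $X$ is a subcomplex of the unit grid in some $\R^b$, and
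$\M(F(x)-F(y))\le\delta$ whenever $\|x-y\|_\infty\le1$. Choose disjoint closed intervals
$W_1,\dots,W_N\subset(0,1)$ with midpoints $w_i$. Let $\varphi_i:\R\to[0,1]$ be continuous,
equal to $0$ on $w_i+\Z$ and equal to $1$ outside $W_i+\Z$. Put
$t_i(x)=\varphi_i(x_1)\cdots\varphi_i(x_b)$. A point of $X$ has at most $d$ non-integer
coordinates, and each of them lies in at most one of the sets $W_i+\Z$. This proves (3).

The function $t_i$ vanishes on the boundaries of the unit cubes of the grid shifted by
$(w_i,\dots,w_i)$. Partition $\R^b$ into the half-open cubes of this grid. In each one that
meets $X$ choose a point of $X$, and let $v_i(x)$ be the point chosen in the cube containing
$x$. Then (1) and (2) hold.
\end{proof}

\begin{lemma}\label{step}
Let $B_1,\dots,B_N$ be balls of radius $r\le r_0$ such that the $2B_i$ are disjoint, and
suppose that $|F(x)|\le m$ for all $x$. There is a mass-continuous family $F'$ homotopic to
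$F$ with the following property. For each $x$ the balls can be divided into \emph{light},
\emph{erased} and \emph{exceptional} ones so that
\begin{enumerate}
\item $|F(x)\cap B_i|\le2r^{s+\alpha}$ if $B_i$ is light;
\item at most $d+2mr^{-s}$ balls are exceptional;
\item there is a set $E$ with $|E|\le C(r^\alpha m+dr^s)$ such that
$$F'(x)\subset E\cup\Big(F(x)\setminus\bigcup_{B_i\text{ erased}}B_i\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For a cycle $z$, let $\gamma_{i,z}$ be the path given by Lemma \ref{one ball} for $B_i$ if
\begin{equation}\label{erasable}
|z\cap B_i|\ge r^{s+\alpha}\qquad\text{and}\qquad|z\cap2B_i|\le r^s,
\end{equation}
and the constant path $0$ otherwise. Apply Lemma \ref{cutoffs} with
$\delta=r^{s+2\alpha}\le\frac12r^{s+\alpha}$, and define
$$F'(x)=F(x)+\sum_{i=1}^N\gamma_{i,F(v_i(x))}\big(t_i(x)\big).$$
Only finitely many paths occur, they all start at $0$, and $v_i$ is locally constant where
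$t_i>0$. So $F'$ is mass-continuous. Replacing $t_i$ by $\tau t_i$, $\tau\in[0,1]$, gives a
homotopy from $F$ to $F'$.

Fix $x$ and write $z=F(x)$ and $z_i=F(v_i(x))$, so that $|z+z_i|\le\delta$. Call $B_i$
exceptional if $t_i(x)<1$ or $|z_i\cap2B_i|>r^s$. Call any other ball erased if
$|z_i\cap B_i|\ge r^{s+\alpha}$, and light otherwise. Then (1) is clear. At most $d$ indices
have $t_i(x)<1$. If $|z_i\cap2B_i|>r^s$, then $|z\cap2B_i|\ge\frac12r^s$, and this happens
for at most $2mr^{-s}$ indices because the $2B_i$ are disjoint. This proves (2).

An erased ball has $|z\cap B_i|\ge\frac12r^{s+\alpha}$, so there are at most
$2mr^{-s-\alpha}$ of them. For each, $z_i$ satisfies \eqref{erasable}, and the corresponding
term of $F'(x)$ is
$$\gamma_{i,z_i}(1)=(z\cap B_i')+\big[\big((z+z_i)\cap B_i'\big)+H_i\big].$$
The sets $B_i'\supset B_i$ are disjoint, so adding the chains $z\cap B_i'$ to $z$ deletes its
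part in every erased ball. Each bracket has mass at most $Cr^{s+2\alpha}$, so together the
brackets have mass at most $Cr^\alpha m$. All other nonzero terms have $t_i(x)<1$. There are
at most $d$ of them, each of mass at most $Cr^s$. Take $E$ to be the union of these terms and
the brackets.
\end{proof}

\subsection{Proof of Theorem \ref{erasing}}
For $j\ge0$ put $r_j=2^{-j}\ell$. Let $\B_j$ be the collection of balls of radius $r_j$
centered at the points of a maximal $r_j$-separated subset of $S$. Each $\B_j$ covers $S$,
and $\#\B_0\le C\ell^{1-n}$. By volume comparison, a ball of $\B_j$ meets at most $C$ balls
of $\B_{j+1}$, and $\B_j$ splits into at most $C$ classes, in each of which the doubled
balls are disjoint.

\smallskip
\emph{The smallest scale.} The image of $F$ is compact in the mass metric, so it has a
finite $\frac12$-net. Each cycle in the net is covered, up to measure $\frac12$, by finitely
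many compact $C^1$ discs of dimension $k$. Let $\Gamma$ be the union of all these discs. Then
$|F(x)\setminus\Gamma|\le1$ for all $x$. Also $|\Gamma\cap B|\le C_\Gamma r^k$ for every ball
$B$ of radius $r$. Since $s+\alpha<k$, we can fix $J\ge1$ so large that
\begin{equation}\label{start}
|\Gamma\cap B|\le2r_J^{s+\alpha}\qquad\text{for all }B\in\B_J.
\end{equation}
The number $J$ depends on $F$, but no constant below depends on $J$.

\smallskip
\emph{The deformation.} Apply Lemma \ref{step} to each class of $\B_{J-1}$ in turn, then to
each class of $\B_{J-2}$, and so on, ending with $\B_0$. We obtain homotopic mass-continuous
families $F=F_0,F_1,\dots,F_q$, and we set $F'=F_q$. Let $\rho_\nu$ be the radius used in
step $\nu$. Each $r_j$ is used at most $C$ times, so
\begin{equation}\label{sums}
\sum_\nu\rho_\nu^\alpha\le C\ell^\alpha,\qquad\sum_\nu\rho_\nu^s\le C\ell^s.
\end{equation}
By Lemma \ref{step}(3), the numbers $m_\nu=\max_x|F_\nu(x)|$ satisfy
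$m_\nu\le(1+C\rho_\nu^\alpha)m_{\nu-1}+Cd\rho_\nu^s$. By \eqref{sums} they are all bounded by
$m'=C(m+d\ell^s)$.

\smallskip
\emph{The mass bound.} Fix $x$ and write $z_\nu=F_\nu(x)$. We follow a decreasing sequence of
sets $A_\nu\subset z_\nu\cap S$. Start with $A_0=z_0\cap S\cap\Gamma$, so that
$|z_0\setminus A_0|\le\mu+1$. Let $A_\nu$ be obtained from $A_{\nu-1}\cap z_\nu$ by removing
all balls that are erased or exceptional for $x$ in step $\nu$.

A ball $B$ used in step $\nu$ is either disjoint from $A_\nu$ or light, and
$A_\nu\subset z_{\nu-1}$. Hence
\begin{equation}\label{cap}
|A_\nu\cap B|\le2\rho_\nu^{s+\alpha}.
\end{equation}
This bound persists at all later steps, because the sets decrease. Moreover, $B\cap S$ is
covered by at most $C$ balls of the next smaller scale, and these satisfied \eqref{start} or
\eqref{cap} before step $\nu$. Therefore
\begin{equation}\label{precap}
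|A_{\nu-1}\cap B|\le C\rho_\nu^{s+\alpha}.
\end{equation}

By Lemma \ref{step}(3), a point of $z_\nu\setminus A_\nu$ lies in
$z_{\nu-1}\setminus A_{\nu-1}$, or in the set $E$ of step $\nu$, or in the intersection of
$A_{\nu-1}$ with an exceptional ball. Lemma \ref{step}(2) and \eqref{precap} now give
\begin{align*}
|z_\nu\setminus A_\nu|-|z_{\nu-1}\setminus A_{\nu-1}|
&\le C(\rho_\nu^\alpha m'+d\rho_\nu^s)+C\rho_\nu^{s+\alpha}(d+2m'\rho_\nu^{-s})\\
&\le C(\rho_\nu^\alpha m'+d\rho_\nu^s).
\end{align*}
Summing over $\nu$ and using \eqref{sums}, we get
$$|z_q\setminus A_q|\le\mu+1+C(\ell^\alpha m+d\ell^s).$$
Finally, $A_q\subset S$ is covered by $\B_0$, so \eqref{cap} gives
$|A_q|\le C\ell^{1-n}\ell^{s}$. Add the last two estimates and note that
$1\le\ell^{s+1-n}$, since $s<n-1$. This proves the theorem. \qed

\section{Proof of the Weyl law}\label{sec:weyl}

\subsection{Lower bound}
The interior of $M$ contains a smooth closed ball $U$ whose volume is as close to $\Vol(M)$
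as we like: take finitely many disjoint small balls covering most of $M$ and join them in a
chain by thin tubes. Corollary \ref{monotone} and Theorem \ref{LMN}(2) give
$$\liminf_{p\to\infty}\omega_p^k(M)\,p^{-\frac{n-k}n}\ge a(n,k)\Vol(M)^{\frac kn}.$$

\subsection{Upper bound}
Suppose first that $M$ is closed. Fix $\eps>0$ and take $S$, $\Om$, $K$ and $G$ from Theorem
\ref{gluing}. By Theorem \ref{LMN}(3) there is a mass-continuous $p$-sweepout
$F:X\to\Zk(\Om,\partial\Om)$ whose cycles have mass at most $\Lambda_p=\omega_p^k(\Om)+1$.
The class $F^*\lambda^p$ has degree $d=(n-k)p$, and restriction to the $d$-skeleton is
injective on $H^d(X;\Z_2)$. So we may assume that $\dim X=d$.

The family $G\circ F$ is a mass-continuous $p$-sweepout of $M$ with $m\le K\Lambda_p$ and
$\mu\le(1+\eps)^k\Lambda_p$. For large $p$ apply Theorem \ref{erasing} to it with
$\ell=p^{-\frac1{n-1}}$. The resulting family is again a mass-continuous $p$-sweepout, so
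$$\omega_p^k(M)\le\Big((1+\eps)^k+CKp^{-\frac\alpha{n-1}}\Big)\Lambda_p+Cp^{1-\frac s{n-1}},$$
where $C$ and $K$ do not depend on $p$. Since $ns=nk-\frac12>(n-1)k$, we have
$1-\frac s{n-1}<\frac{n-k}n$. Theorem \ref{LMN}(1) therefore gives
$$\limsup_{p\to\infty}\omega_p^k(M)\,p^{-\frac{n-k}n}
\le(1+\eps)^k\,a(n,k)\big((1+\eps)^{n+1}\Vol(M)\big)^{\frac kn}.$$
Letting $\eps\to0$ proves the upper bound for closed manifolds.

If $\partial M\ne\emptyset$, extend the metric smoothly to the double of $M$ and multiply it
by a positive function that equals $1$ on $M$ and is very small outside a thin neighborhood
of $M$. This embeds $M$ isometrically in a closed connected manifold $\widehat M$ whose
volume is as close to $\Vol(M)$ as we like. By Corollary \ref{monotone},
$\omega_p^k(M)\le\omega_p^k(\widehat M)$, so the upper bound for $M$ follows from the closed
case. The proof of Theorem \ref{weyl} is complete. \qed

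\end{document}
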